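\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator*{\Ave}{Ave}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LP}{\widetilde\Delta}

\begin{document}

\title[Bilinear Marcinkiewicz multipliers]{A short proof of the
Grafakos--Kalton theorem on bilinear Marcinkiewicz multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This article gives a short proof of the theorem of Grafakos and Kalton that
determines, up to constants, the norm of the bilinear operator
$\sum a_{jk}\LP_jf\,\LP_kg$ on products of Lebesgue and Hardy spaces in terms
of maximal martingale transforms. All dimensions, all exponents and the weak
type estimate are covered. The lower bound is obtained for all exponents at
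once, by testing the operator on a randomly signed sum of wave packets
attached to disjoint balls.
\end{abstract}
\maketitle

\section{Introduction}

Our subject is the boundedness of bilinear multipliers whose symbols are
smooth in each of the two frequency variables on that variable's own scale.
A bounded function $\sigma$ on $\R^n\times\R^n$ acts on pairs of Schwartz
functions by
$$
W_\sigma(f,g)(x)=\int_{\R^n}\int_{\R^n}\sigma(\xi,\eta)\widehat f(\xi)
\widehat g(\eta)e^{2\pi i\langle x,\xi+\eta\rangle}\,d\xi\,d\eta .
$$
Throughout, $0<p_1,p_2<\infty$ and $1/p_0=1/p_1+1/p_2$. We write $H_p$ for the
real Hardy space, which is $L_p$ when $p>1$. The norms of $W_\sigma$ from
$H_{p_1}\times H_{p_2}$ to $L_{p_0}$ and to $L_{p_0,\infty}$, computed on the
Schwartz functions in these spaces, are denoted by
$\|\sigma\|_{\mathcal M_{p_1,p_2}}$ and $\|\sigma\|_{\mathcal M^w_{p_1,p_2}}$.

By the work of Coifman and Meyer \cite{CM}, extended in \cite{GT,KS}, these
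norms are finite for $p_1,p_2>1$ if $\sigma$ satisfies the
H\"ormander--Mihlin estimates on $\R^{2n}$. Grafakos and Kalton \cite{GK}
discovered that the Marcinkiewicz type estimates
\begin{equation}\label{marc}
|\partial_\xi^\alpha\partial_\eta^\beta\sigma(\xi,\eta)|\le
C_{\alpha,\beta}|\xi|^{-|\alpha|}|\eta|^{-|\beta|}
\end{equation}
are not enough, and they found exactly what is missing for the following
model symbols. Fix a radial Schwartz function $\psi$ such that $\widehat\psi$
is real, equals $1$ for $|\xi|\le1$ and vanishes for $|\xi|\ge2$. Define
$\phi_k$ and the Littlewood--Paley operators $\LP_k$ by
$$
\widehat{\phi_k}(\xi)=\widehat\psi(2^{-k}\xi)-\widehat\psi(2^{1-k}\xi),
\qquad \LP_kf=\phi_k*f\qquad(k\in\Z).
$$
For a bounded complex matrix $A=(a_{jk})_{j,k\in\Z}$ put
$$
\sigma_A(\xi,\eta)=\sum_{j,k}a_{jk}\widehat{\phi_j}(\xi)
\widehat{\phi_k}(\eta),\qquad
W_A(f,g)=W_{\sigma_A}(f,g)=\sum_{j,k}a_{jk}\LP_jf\,\LP_kg .
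$$
The main result of their paper, \cite[Theorem 6.5]{GK}, is that
\begin{equation}\label{GK}
C^{-1}H(A)\le\|\sigma_A\|_{\mathcal M^w_{p_1,p_2}}\le
\|\sigma_A\|_{\mathcal M_{p_1,p_2}}\le CH(A).
\end{equation}
Here $H(A)$, defined in \eqref{defH} below, is built from the $L_2$ norms of
two maximal martingale transforms and does not involve $n$, $p_1$ or $p_2$.

The difficult part of \eqref{GK} is the first inequality. The original proof,
the only one we know of, treats the strong type $L_2\times L_2\to L_1$ first.
It shows that the bilinear norm is stable under triangular truncation, under
averaging of the symbol over translations, rotations and dilations, and under
shifts of the matrix. It then expands a dyadic bilinear model in shifted
copies of $W_A$, absorbs the tail of the expansion by means of the upper
bound, and runs a stopping time argument in the model. The other exponents
are reached by bilinear interpolation.

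We replace these steps by one test of $W_A$ itself, which works in the same
way for all exponents. Let $g$ be bounded. The mean of the full row
$\sum_ka_{jk}\LP_kg$ over a ball of radius $2^{-j}$ equals, up to a bounded
error, the value of the truncated row $\sum_{k<j}a_{jk}\LP_kg$ at the center.
So a wave packet of frequency $2^j$ on that ball detects the truncated row,
and the operator need not be truncated. We place such packets on a Vitali
family for a level set of the maximal truncated row and add them with random
signs. This gives a weak type estimate for a \emph{linear} vector-valued
singular integral. Linear Calder\'on--Zygmund theory then leads to $L_2$,
where martingales can be handled with Plancherel's theorem. We use no result
of \cite{GK}. The results we quote are classical facts of linear harmonic
analysis, stated in (a)--(c) of section \ref{s-LP} and in (d)--(e) of section
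\ref{s-bilinear}.

Several of the ideas are borrowed. The proof of the upper bound is that of
\cite{GK}. So are the use of almost orthogonality between martingale
differences and Littlewood--Paley operators, and the device of interpolating
against an upper bound and cancelling. Kamont, Karagulyan and Lacey \cite{KKL}
recently proved a multiparameter comparison of maximal Fourier and Haar
multipliers, with a converse inequality for mutually orthogonal projections.
The $\LP_k$ are not projections, and for the converse we use a reproducing
formula of Calder\'on type, a linear relative of the averaging in
\cite[Section 6]{GK}. Our test function is a smooth counterpart of the
stopping time function in \cite[Lemma 6.4]{GK}. Randomly signed sums of
localized test functions have been used to bound commutators and paraproducts
from below by Hyt\"onen \cite{Hy}, by H\"anninen, Lorist and Sinko \cite{HLS}
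and by Shaabani \cite{Sh}. That bounded test functions suffice for a singular
integral is a principle found in Journ\'e \cite{J}.

Section \ref{s-dyadic} defines $H(A)$, and section \ref{s-LP} compares the
dyadic maximal operator with its Littlewood--Paley analogue. In section
\ref{s-bilinear} we prove \eqref{GK}, as Theorem \ref{main}. We close by
recalling how it shows that \eqref{marc} is insufficient. The results of
\cite[Section 7]{GK} on general symbols, which are deduced there by Fourier
series expansions, are not revisited. The constants $C$ depend only on $n$,
$\psi$ and the exponents.

\section{The dyadic maximal operator}\label{s-dyadic}

Let $\mathcal E_k$ be the operator that averages a function on $\R$ over the
dyadic intervals of length $2^{-k}$, and let
$\Delta_k=\mathcal E_k-\mathcal E_{k-1}$. The $\Delta_k$ are mutually
orthogonal projections on $L_2(\R)$ whose sum is the identity. Let
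$h(A)\in[0,\infty]$ be the best constant in
\begin{equation}\label{defh}
\Big\|\sup_j\Big|\sum_ka_{jk}\Delta_kf\Big|\Big\|_{L_2}\le h(A)\|f\|_{L_2},
\end{equation}
where $f\in L_2(\R)$ has only finitely many nonzero $\Delta_kf$. By dilation,
$h(A)$ does not change if $\Delta_k$ is replaced by $\Delta_{k+r}$ with
$r\in\Z$. If the indices in use are made positive in this way, \eqref{defh}
splits over the intervals $[l,l+1)$, each of which is a probability space with
a dyadic filtration. Hence $h(A)$ is the constant defined in \cite{GK} through
the finite sections of $A$.

Let $A_L$ and $A_U$ be the parts of $A$ with $k<j$ and with $k>j$, the other
entries being replaced by zeros. Put $\|A\|_\infty=\sup_{j,k}|a_{jk}|$ and
\begin{equation}\label{defH}
H(A)=h(A_L)+h(A_U^t)+\|A\|_\infty .
\end{equation}

By monotone convergence, $h(A)$ is the supremum of $h(B)$ over the matrices
$B$ obtained by keeping finitely many rows of $A$. In this section and the
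next, $B$ is a bounded matrix with finitely many nonzero rows. We regard its
columns $b_k$ as vectors in a finite-dimensional space with the maximum norm
$|\cdot|_\infty$, and we use this norm in all $L_p$ norms of vector-valued
functions.

On $\R^n$ we let $\Delta_k$ act in one chosen variable $x_i$. Given finitely
many $g_k\in L_2(\R^n)$, apply \eqref{defh} to $\sum_k\Delta_{k+r}g_k$ on each
line in that direction and integrate. This gives
\begin{equation}\label{diag}
\Big\|\sum_kb_k\Delta_{k+r}g_k\Big\|_{L_2}\le
h(B)\Big(\sum_k\|\Delta_{k+r}g_k\|_{L_2}^2\Big)^{1/2}\qquad(r\in\Z).
\end{equation}
We need just one estimate for the $\Delta_k$.

\begin{Lem}\label{haar}
Let $P$ be the Fourier projection onto a measurable set $E\subset\R^n$, and
let $s>0$. The $L_2$ operator norms of $P\Delta_k$ and $\Delta_kP$ are at most
$Cs^{1/2}$ if $|\xi_i|\le s2^k$ on $E$, and at most $Cs^{-1/2}$ if
$|\xi_i|\ge s2^k$ on $E$.
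\end{Lem}

\begin{proof}
The two operators are adjoint, so we consider $P\Delta_k$. By Fubini's theorem
and dilation we may take $n=k=1$. A function $u$ in the range of $\Delta_1$ is
a sum of multiples of the integer translates of the Haar function
$\mathfrak h$. Thus $\widehat u=\widehat{\mathfrak h}\,q$, where $q$ has
period $1$ and $\int_0^1|q|^2=\|u\|_{L_2}^2$. Moreover
$|\widehat{\mathfrak h}(\xi)|\le C\min(|\xi|,|\xi|^{-1})$. For $s\le1/4$ and
for $s\ge1$ respectively, this gives
$$
\int_{|\xi|\le2s}|\widehat u|^2\le Cs^2\|u\|_{L_2}^2,\qquad
\int_{|\xi|\ge2s}|\widehat u|^2\le C\sum_{l\ge s}l^{-2}\|u\|_{L_2}^2
\le Cs^{-1}\|u\|_{L_2}^2 .
$$
For the remaining $s$ the claims follow from $\|P\Delta_k\|\le1$.
\end{proof}

\section{The Littlewood--Paley maximal operator}\label{s-LP}

Let $T_Bg=\sum_kb_k\LP_kg$. This is the Fourier multiplier operator with the
vector-valued symbol $m=\sum_kb_k\widehat{\phi_k}$. Away from the origin its
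kernel is $K=\sum_kb_k\phi_k$, and
\begin{equation}\label{kernel}
|\partial^\alpha K(x)|_\infty\le C_\alpha\|B\|_\infty|x|^{-n-|\alpha|}.
\end{equation}
For $0<p<\infty$ let $\widetilde h_p(B)$ be the norm of $T_B$ from $H_p$ to
$L_p$. It is finite, since $T_B$ has finitely many components and each is a
H\"ormander--Mihlin multiplier. Note that $\widehat{\phi_k}$ is supported in
$2^{k-1}\le|\xi|\le2^{k+1}$, and that on the sphere $|\xi|=2^l$ it equals $1$
if $k=l$ and $0$ otherwise. In particular $m=b_l$ on that sphere. As $m$ is
continuous off the origin, it follows that
\begin{equation}\label{sup}
\|B\|_\infty\le\widetilde h_2(B).
\end{equation}

\begin{Thm}\label{L2}
We have $C^{-1}h(B)\le\widetilde h_2(B)\le Ch(B)$.
\end{Thm}

\begin{proof}
For the second inequality it suffices to consider $g\in L_2$ with
$\widehat g$ compactly supported away from the origin. After splitting $g$
into $n$ orthogonal pieces we may also assume that $|\xi_i|\ge|\xi|/\sqrt n$
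on the support of $\widehat g$, for some $i$. Let the $\Delta_k$ act in $x_i$.
Then $|\xi_i|$ is comparable to $2^k$ on the spectrum of $\LP_kg$, so Lemma
\ref{haar} gives
$\|\Delta_{k+r}\LP_kg\|_{L_2}\le C2^{-|r|/2}\|\LP_kg\|_{L_2}$. By
\eqref{diag},
$$
\|T_Bg\|_{L_2}\le\sum_{r\in\Z}\Big\|\sum_kb_k\Delta_{k+r}\LP_kg\Big\|_{L_2}
\le Ch(B)\sum_{r\in\Z}2^{-|r|/2}\|g\|_{L_2}.
$$

For the first inequality we recover the columns of $B$ from the dilates of
$m$. On $1\le s\le2$ the functions $\widehat{\phi_l}(se_1)$ vanish unless
$l=0$ or $l=1$. These two are linearly independent, as their values at the
endpoints show. So there is a bounded function $w$, vanishing outside $[1,2)$,
such that $\int w(s)\widehat{\phi_l}(se_1)\,ds/s$ is $1$ for $l=0$ and $0$ for
all other $l$. Since $m$ is radial, the substitution $s=2^{-k}t|\xi|$ gives
\begin{equation}\label{repro}
b_k=\int_0^\infty m(t\xi)\,w(2^{-k}t|\xi|)\,\frac{dt}t\qquad(\xi\ne0).
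\end{equation}

Let $f\in L_2(\R)$ have $\Delta_kf=0$ for $k$ outside a finite set $I$. Write
$x=(x_1,x')$. Choose a unit vector $\zeta\in L_2(\R^{n-1})$ whose spectrum lies
in $|\xi'|\le2^{k-1}$ for every $k\in I$; if $n=1$, omit this factor. Put
$$
u_k(x)=\Delta_kf(x_1)\zeta(x'),\qquad
\widehat{v_t}(\xi)=\sum_{k\in I}w(2^{-k}t|\xi|)\,\widehat{u_k}(\xi).
$$
The $k$th term of the sum vanishes unless $2^k/t\le|\xi|<2^{k+1}/t$, so the
terms are orthogonal. Where that term is nonzero we have
$|\xi_1|\le2^{k+1}/t$, and also $|\xi_1|\ge2^{k-1}/t$ if $t\le1$. Lemma
\ref{haar} therefore yields
$$
\|v_t\|_{L_2}^2\le C\min(t,t^{-1})\sum_k\|u_k\|_{L_2}^2
=C\min(t,t^{-1})\|f\|_{L_2}^2 .
$$
By \eqref{repro}, $\sum_kb_k\widehat{u_k}(\xi)
=\int_0^\infty m(t\xi)\widehat{v_t}(\xi)\,dt/t$. Every dilate of $m$ has
multiplier norm $\widetilde h_2(B)$ on $L_2$, so Minkowski's inequality gives
$$
\Big\|\sum_kb_k\Delta_kf\Big\|_{L_2(\R)}=\Big\|\sum_kb_ku_k\Big\|_{L_2(\R^n)}
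\le\widetilde h_2(B)\int_0^\infty\|v_t\|_{L_2}\frac{dt}t
\le C\widetilde h_2(B)\|f\|_{L_2}.\qedhere
$$
\end{proof}

To move between $L_2$ and other spaces we use three standard facts about a
linear operator $T$ from scalar functions to functions with values in a
Banach space. The constants do not depend on that space.

\smallskip
(a) If $T$ is a convolution operator of norm at most $a$ on $L_2$, and its
kernel satisfies $\|\partial^\alpha K(x)\|\le a|x|^{-n-|\alpha|}$ for
$|\alpha|\le1$ and $x\ne0$, then $T$ has norm at most $Ca$ on $L_p$ for
$1<p<\infty$ \cite{BCP}.

\smallskip
(b) Let $0<r\le1$ and $d=[n(1/r-1)]$. By an \emph{$r$-atom on a ball $Q$} we
mean a function $g\in C_c^\infty(Q)$ with $|g|\le1$ whose moments of order at
most $d$ vanish. It satisfies $\|g\|_{H_p}\le C|Q|^{1/p}$ for $r\le p<\infty$.
If $T$ is bounded from $H_r$ to $L_r$, then its norm is at most
$C\sup|Q|^{-1/r}\|Tg\|_{L_r}$, the supremum being over all such $Q$ and $g$.
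This is the atomic decomposition \cite[Chapter III]{St}. Smooth atoms suffice
because the mollifications of an atom converge to it in $H_r$.

\smallskip
(c) If $0<r\le1$ and $1/2=(1-\theta)/r+\theta/3$, then
$(H_r,L_3)_{\theta,2}=L_2$ \cite{FRS}. Consequently
$\|T\|_{L_2\to L_2}\le C\|T\|_{H_r\to L_r}^{1-\theta}
\|T\|_{L_3\to L_3}^{\theta}$.

\smallskip
Write $\Ave_Q$ for the mean over $Q$, and $2Q$ for the concentric ball of twice
the radius. For $0<r\le1$ put
$$
\tau_r(B)=\sup\Big\{\Big(\Ave_{2Q}|T_Bg|_\infty^r\Big)^{1/r}:
\ g\text{ is an $r$-atom on a ball }Q\Big\}.
$$

\begin{Prop}\label{CZ}
{\rm(i)} If $0<p<\infty$, then $\widetilde h_p(B)\le Ch(B)$.

{\rm(ii)} If $0<r\le1$, then $h(B)\le C(\|B\|_\infty+\tau_r(B))$.
\end{Prop}

\begin{proof}
For $p>1$, (i) follows from (a), \eqref{kernel}, \eqref{sup} and Theorem
\ref{L2}. Now let $g$ be an $r$-atom on a ball $Q$ with center $x_0$ and radius
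$\rho$. Subtracting a Taylor polynomial of degree $d$ from the kernel and
using \eqref{kernel}, we get
$$
|T_Bg(x)|_\infty\le C\|B\|_\infty(\rho/|x-x_0|)^{n+d+1}\qquad(x\notin2Q).
$$
Since $r(n+d+1)>n$, fact (b) gives
\begin{equation}\label{atoms}
\widetilde h_r(B)\le C(\|B\|_\infty+\tau_r(B)).
\end{equation}
By H\"older's inequality $\tau_r(B)\le\widetilde h_2(B)$, and so (i) holds for
$p\le1$ as well. Finally, Theorem \ref{L2}, fact (c) and part (i) give
$h(B)\le C\widetilde h_r(B)^{1-\theta}h(B)^\theta$. As $h(B)$ is finite, we
obtain $h(B)\le C\widetilde h_r(B)$, and (ii) follows from \eqref{atoms}.
\end{proof}

\section{Bilinear operators and the norm $H(A)$}\label{s-bilinear}

We use two facts from Littlewood--Paley theory, valid for $0<p<\infty$; see
\cite[Section 2.2]{G} or \cite[Sections 1.6.3 and 5.2.4]{Tr}.

\smallskip
(d) Let $Sf=(\sum_j|\LP_jf|^2)^{1/2}$. For Schwartz functions $f$, the
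quantities $\|Sf\|_{L_p}$ and $\|f\|_{H_p}$ are comparable.

\smallskip
(e) For finitely many Schwartz functions $F_j$ with $\widehat{F_j}$ supported
in $2^{j-2}\le|\xi|\le2^{j+2}$, we have
$\|\sum_jF_j\|_{L_p}\le C\|(\sum_j|F_j|^2)^{1/2}\|_{L_p}$.

\smallskip
Fix a bounded matrix $A$. For a Schwartz function $g$ define the full rows, the
truncated rows and their maximal function by
$$
R_jg=\sum_ka_{jk}\LP_kg,\qquad G_jg=\sum_{k<j}a_{jk}\LP_kg,\qquad
G^*g=\sup_j|G_jg| .
$$
Since $\sum_k\|\LP_kg\|_{L_\infty}\le C\|\widehat g\|_{L_1}$, these series
converge absolutely and uniformly, and $G^*g$ is bounded. Also
$W_A(f,g)=\sum_j\LP_jf\,R_jg$ for Schwartz $f$. We first dispose of the upper
bound.

\begin{Lem}\label{upper}
We have $\|\sigma_A\|_{\mathcal M_{p_1,p_2}}\le CH(A)$.
\end{Lem}

\begin{proof}
Split $\sum a_{jk}\LP_jf\,\LP_kg$ into the parts with $|j-k|\le2$, with
$k\le j-3$ and with $j\le k-3$. The first part is pointwise at most
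$5\|A\|_\infty Sf\,Sg$, and is handled by H\"older's inequality and (d). The
second part is $\sum_jF_j$, where $F_j=\LP_jf\sum_{k\le j-3}a_{jk}\LP_kg$ has
spectrum in $2^{j-2}\le|\xi|\le2^{j+2}$ and
$$
|F_j|\le|\LP_jf|\,(G^*g+2\|A\|_\infty Sg).
$$
Proposition \ref{CZ}(i), applied to finitely many rows of $A_L$ at a time,
gives $\|G^*g\|_{L_{p_2}}\le Ch(A_L)\|g\|_{H_{p_2}}$. Hence (e), Fatou's lemma,
H\"older's inequality and (d) yield
$$
\Big\|\sum_jF_j\Big\|_{L_{p_0}}\le
C(h(A_L)+\|A\|_\infty)\|f\|_{H_{p_1}}\|g\|_{H_{p_2}} .
$$
The third part is symmetric to the second, with $A_U^t$ in place of $A_L$.
\end{proof}

For the lower bound we write $M=\|\sigma_A\|_{\mathcal M^w_{p_1,p_2}}$ and
assume that $M<\infty$. Fix a Schwartz function $\chi$ such that
$\widehat\chi$ is supported in the unit ball and $|\chi|\ge2$ on the unit
ball. Our wave packets are
$$
\omega_{j,\delta}(x)=e^{2\pi i2^jx_1}\chi(\delta x),\qquad
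0<\delta\le2^{j-2}.
$$
The spectrum of $\omega_{j,\delta}$ lies within $\delta$ of $2^je_1$. So
$\LP_l\omega_{j,\delta}=0$ for $|l-j|\ge2$, and the values of the
$\widehat{\phi_l}$ at $2^je_1$ show that
\begin{equation}\label{packet}
\LP_j\omega_{j,\delta}-\omega_{j,\delta}\to0,\qquad
\LP_{j\pm1}\omega_{j,\delta}\to0\qquad\text{uniformly as }\delta\to0 .
\end{equation}
Also $|\LP_l\omega_{j,\delta}(x)|\le C_N(1+\delta|x|)^{-N}$ for every $N$, so
(d) gives $\|\omega_{j,\delta}\|_{H_p}\le C\delta^{-n/p}$.

\begin{Lem}\label{entries}
We have $\|A\|_\infty\le CM$.
\end{Lem}

\begin{proof}
By \eqref{packet}, $W_A(\omega_{j,\delta},\omega_{k,\delta})
-a_{jk}\omega_{j,\delta}\omega_{k,\delta}\to0$ uniformly as $\delta\to0$. So
for small $\delta$ we have
$|W_A(\omega_{j,\delta},\omega_{k,\delta})|\ge|a_{jk}|$ on the ball
$|x|<1/\delta$. It follows that
$|a_{jk}|\delta^{-n/p_0}\le CM\delta^{-n/p_1}\delta^{-n/p_2}$.
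\end{proof}

The next lemma is the classical estimate from $L_\infty$ to $BMO$ for the
operator $R_l$, with the constant to be subtracted made explicit.

\begin{Lem}\label{mean}
Let $g$ be a Schwartz function with $|g|\le1$, and let $Q$ be the ball with
center $x$ and radius $2^{-j}$. If $|l-j|\le1$, then
$$
\Ave_Q|R_lg-G_lg(x)|\le C\|A\|_\infty .
$$
\end{Lem}

\begin{proof}
For $y\in Q$ we have
$$
|G_lg(y)-G_lg(x)|\le\|A\|_\infty2^{-j}\sum_{k<l}\|\nabla\phi_k\|_{L_1}
\le C\|A\|_\infty .
$$
It remains to consider $Dg$, where $D=\sum_{k\ge l}a_{lk}\LP_k$. This operator
has norm at most $C\|A\|_\infty$ on $L_2$, so
$\Ave_Q|D(g\mathbf 1_{2Q})|\le C\|A\|_\infty$ by the Cauchy--Schwarz
inequality. On $Q$ we also have
$$
|D(g-g\mathbf 1_{2Q})|\le\|A\|_\infty\sum_{k\ge l}\int_{|z|\ge2^{-j}}
|\phi_k(z)|\,dz\le C\|A\|_\infty\sum_{k\ge l}2^{j-k}\le C\|A\|_\infty .
\qedhere
$$
\end{proof}

We now test the bilinear operator.

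\begin{Prop}\label{test}
There is a constant $C_0$ such that, if $g\in H_{p_2}$ is a Schwartz function
with $|g|\le1$, then
$$
\lambda\,|\{G^*g>\lambda\}|^{1/p_2}\le CM\|g\|_{H_{p_2}}
\qquad\text{for all }\lambda>C_0M .
$$
\end{Prop}

\begin{proof}
By \eqref{packet} we may fix $\omega=\omega_{0,\delta}$, with $\delta$
depending only on $n$ and $\psi$, so that
\begin{equation}\label{omega}
|\LP_0\omega|\ge1\quad\text{and}\quad|\LP_{-1}\omega|+|\LP_1\omega|\le\tfrac14
\qquad\text{on the unit ball.}
\end{equation}

Let $\Omega$ be a compact subset of $\{G^*g>\lambda\}$ of positive measure.
For each $x\in\Omega$ choose $j(x)$ with
\begin{equation}\label{choice}
|G_{j(x)}g(x)|>\max\big(\lambda,\tfrac12G^*g(x)\big).
\end{equation}
The open balls with centers $x$ and radii $2^{-j(x)}$ cover $\Omega$. By
Vitali's lemma there are finitely many disjoint ones $Q_\nu$, with centers
$x_\nu$ and radii $2^{-j_\nu}$, whose union $U$ satisfies
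$|\Omega|\le3^n|U|$. For signs $\epsilon_\nu=\pm1$ put
$$
f_\nu(y)=\omega(2^{j_\nu}(y-x_\nu)),\qquad
f_\epsilon=\sum_\nu\epsilon_\nu f_\nu .
$$

First we check that, for all choices of signs,
\begin{equation}\label{size}
\|f_\epsilon\|_{H_{p_1}}\le C|U|^{1/p_1}.
\end{equation}
If $p_1\le1$, this holds because $\|\cdot\|_{H_{p_1}}^{p_1}$ is subadditive and
$\|f_\nu\|_{H_{p_1}}^{p_1}=C|Q_\nu|$. If $p_1>1$, let $v\ge0$ have norm one in
$L_{p_1'}$, and let $\mathfrak M$ be the Hardy--Littlewood maximal operator.
The rapid decay of $\omega$ gives
$\int|f_\nu|v\le C|Q_\nu|\inf_{Q_\nu}\mathfrak Mv$. Hence
$\int|f_\epsilon|v\le C\int_U\mathfrak Mv\le C|U|^{1/p_1}$, and \eqref{size}
follows by duality.

Next fix $\nu$ and write $j=j_\nu$. For $y\in Q_\nu$,
\begin{align*}
W_A(f_\nu,g)(y)={}&\sum_{|l-j|\le1}\LP_lf_\nu(y)\,G_lg(x_\nu)\\
&+\sum_{|l-j|\le1}\LP_lf_\nu(y)\,\big(R_lg(y)-G_lg(x_\nu)\big),
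\end{align*}
where $\LP_lf_\nu(y)=(\LP_{l-j}\omega)(2^j(y-x_\nu))$. By \eqref{omega} and
\eqref{choice}, the modulus of the first sum is at least
$$
|G_jg(x_\nu)|-\tfrac14G^*g(x_\nu)\ge\tfrac12|G_jg(x_\nu)|>\lambda/2 .
$$
By Lemmas \ref{mean} and \ref{entries}, the modulus of the second sum has mean
at most $C_1M$ over $Q_\nu$, for some constant $C_1$. Take $C_0=8C_1$. By
Chebyshev's inequality that modulus exceeds $\lambda/4$ on at most half of
$Q_\nu$. So $|W_A(f_\nu,g)|>\lambda/4$ on a set $E_\nu\subset Q_\nu$ with
$|E_\nu|\ge|Q_\nu|/2$.

Finally let $y\in E_\nu$. Reversing the sign $\epsilon_\nu$ changes
$W_A(f_\epsilon,g)(y)$ by $\pm2W_A(f_\nu,g)(y)$. Therefore
$|W_A(f_\epsilon,g)(y)|>\lambda/4$ for at least half of all choices of
$\epsilon$. Integrating over the disjoint sets $E_\nu$, we find one choice with
$$
|\{|W_A(f_\epsilon,g)|>\lambda/4\}|\ge|U|/4 .
$$
The definition of $M$ and \eqref{size} now give
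$\lambda|U|^{1/p_0}\le CM|U|^{1/p_1}\|g\|_{H_{p_2}}$. Thus
$\lambda|\Omega|^{1/p_2}\le CM\|g\|_{H_{p_2}}$, and we take the supremum over
$\Omega$.
\end{proof}

The theorem of Grafakos and Kalton follows.

\begin{Thm}\label{main}
Let $n\ge1$ and $0<p_1,p_2<\infty$. There is a constant $C=C(n,\psi,p_1,p_2)$
such that every bounded matrix $A=(a_{jk})_{j,k\in\Z}$ satisfies
$$
C^{-1}H(A)\le\|\sigma_A\|_{\mathcal M^w_{p_1,p_2}}\le
\|\sigma_A\|_{\mathcal M_{p_1,p_2}}\le CH(A).
$$
\end{Thm}

\begin{proof}
The last inequality is Lemma \ref{upper}, and the middle one is Chebyshev's
inequality. For the first, Lemma \ref{entries} gives $\|A\|_\infty\le CM$, and
so we may assume $0<M<\infty$. Let $r=\min(1,p_2/2)$, and let $g$ be an
$r$-atom on a ball $Q$. Then $\|g\|_{H_{p_2}}^{p_2}\le C|Q|$ by (b). Since
$r<p_2$, Proposition \ref{test} yields
$$
\int_{2Q}(G^*g)^r\le(C_0M)^r|2Q|
+C|Q|\int_{C_0M}^\infty\lambda^{r-1}(M/\lambda)^{p_2}\,d\lambda\le CM^r|Q| .
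$$
If $B$ consists of finitely many rows of $A_L$, then $|T_Bg|_\infty\le G^*g$,
and so $\tau_r(B)\le CM$. Proposition \ref{CZ}(ii) gives $h(B)\le CM$, and
hence $h(A_L)\le CM$. Since $W_{A^t}(g,f)=W_A(f,g)$ and $(A^t)_L=A_U^t$, the
same argument with $p_1$ and $p_2$ interchanged gives $h(A_U^t)\le CM$.
\end{proof}

\noindent{\bf Remark.} Nothing is lost by assuming that $A$ is bounded. The
proof of Lemma \ref{entries} involves only nine entries at a time. It shows
that for an unbounded matrix, where $H(A)=\infty$, the weak type estimate
already fails on Schwartz functions whose spectra are compact and avoid the
origin.

\section{Application to the Marcinkiewicz condition}

We recall how Theorem \ref{main} produces the counterexample of \cite{GK}. The
sign patterns below are taken from the end of \cite[Section 3]{GK}.

\begin{Cor}
There is a symbol $\sigma$ that satisfies \eqref{marc} for all $\alpha$ and
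$\beta$ and has $\|\sigma\|_{\mathcal M^w_{p_1,p_2}}=\infty$ for all
$0<p_1,p_2<\infty$.
\end{Cor}

\begin{proof}
The symbol $\sigma_A$ satisfies \eqref{marc} whenever $A$ is bounded. For
$1\le k<j$ let $a_{jk}$ be $1$ or $-1$ according as the $k$th binary digit of
$j$, counted from the right, is $0$ or $1$. Let all other entries be zero, so
that $A=A_L$. As $j$ runs over $2^N\le j<2^{N+1}$, the vector
$(a_{j1},\dots,a_{jN})$ runs over all choices of signs. If $f$ is the sum of
the first $N$ Rademacher functions on $[0,1)$, the left side of \eqref{defh} is
$N$, while $\|f\|_{L_2}=\sqrt N$. Hence $h(A_L)=\infty$, and Theorem
\ref{main} applies.
\end{proof}

\end{document}
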